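\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\Nrm}[2]{\Bigl\|#1\Bigr\|_{#2}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Multiplication by a common majorant]{Multiplication of Besov and
Triebel--Lizorkin spaces by means of a common majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Johnsen's necessary and sufficient conditions for
multiplication of the anisotropic spaces $B^{M,s}_{p,q}$ and $F^{M,s}_{p,q}$,
in the full range $0<p,q\le\infty$ (with $p<\infty$ in the $F$-case).

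For Triebel--Lizorkin spaces the dyadic pieces of both factors are dominated
by \emph{one} function. The product estimate is thereby reduced to a geometric
series, the ratios of which are read off from the necessary conditions. For
Besov spaces a similar series results from H\"older's inequality.

Only the inequalities of Nikol'ski\u\i\ and Fefferman--Stein are quoted. The
proof also removes the differences between the isotropic and anisotropic
statements, and it covers the endpoint that Johnsen left undecided for generic
Besov spaces.
\end{abstract}
\maketitle

\section{Introduction}

The integrability of a product $f\cdot g$ is governed by H\"older's
inequality, and its smoothness by Leibniz' rule. The anisotropic Besov spaces
$B^{M,s}_{p,q}$ and Triebel--Lizorkin spaces $F^{M,s}_{p,q}$ over $\Rn$
measure both properties at once; they are recalled in Section~\ref{sec:not}.
Since they contain singular distributions, the product must first be given a
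meaning. Following Johnsen \cite{J} we set
\begin{equation}\label{pi}
 \pi(u,v)=\lim_{l\to\infty}\psi_l(D)u\cdot\psi_l(D)v,\qquad
 \psi_l(D)=\cF^{-1}\psi(2^{-lM}\cdot)\cF .
\end{equation}
Here the limit has to exist in $\mathcal D'$, and to be the same, for all
$\psi\in C_0^\infty$ that equal $1$ near the origin.

For $a=0,1,2$ let $A_a$ be $B^{M,s_a}_{p_a,q_a}$ or $F^{M,s_a}_{p_a,q_a}$.
The main results of \cite{J} concern two questions.
\begin{itemize}
\item[(I)] \textsl{For which $A_0$ and $A_1$ is $\pi$ defined on
 $A_0\oplus A_1$ and bounded into some Besov or Triebel--Lizorkin space?}
\item[(II)] \textsl{Which spaces $A_2$ can then receive the product?}
\end{itemize}
To state the answers, put $d=|M|$ (so $d=n$ in the isotropic case) and
\[
 \alpha_a=\frac d{p_a},\qquad \sigma_a=s_a-\alpha_a,\qquad
 \tau_a=\begin{cases}q_a&\text{if $A_a$ is a Besov space},\\
                     p_a&\text{otherwise},\end{cases}
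\]
\[
 \alpha=\alpha_0+\alpha_1,\qquad
 \lambda=s_0+s_1-(\alpha-d)_+=\min(s_0+s_1,\ \sigma_0+\sigma_1+d).
\]
The pair $A_0,A_1$ is called \emph{generic} if $\lambda>0$. The conditions
for (I) are
\begin{itemize}
\item[(D1)] $s_0+s_1\ge0$; in case of equality,
 $\frac1{q_0}+\frac1{q_1}\ge1$.
\item[(D2)] $\sigma_0+\sigma_1\ge-d$; in case of equality,
 $\frac1{\tau_0}+\frac1{\tau_1}\ge1$.
\end{itemize}
Those for (II), to be read for both $(a,b)=(0,1)$ and $(a,b)=(1,0)$, are
\begin{itemize}
\item[(R1)] $\alpha_2\le\alpha$.
\item[(R2)] $s_2\le s_b$; in case of equality, $q_2\ge q_b$.
\item[(R3)] $\sigma_2\le\sigma_b$; in case of equality, $q_2\ge q_b$ if $A_b$
 and $A_2$ are Besov spaces.
\item[(R4)] $\sigma_2\le\sigma_0+\sigma_1$; in case of equality,
 $\frac1{q_2}\le\frac1{q_0}+\frac1{q_1}$ if all three are Besov spaces.
\item[(R5)] If $\sigma_2=\sigma_b$ and $\sigma_a=0$, then $\tau_a\le1$.
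\item[(R6)] If $s_2=s_b$, $\sigma_2=\sigma_0+\sigma_1$, $\sigma_a<0$ and $A_a$
 is a Besov space, then $q_a\le d/|\sigma_a|$.
\end{itemize}

\begin{thm}\label{main}
Let $A_0,A_1,A_2$ be three Besov spaces or three Triebel--Lizorkin spaces.
\begin{enumerate}
\item $\pi$ is defined on $A_0\oplus A_1$ and bounded into some Besov or
 Triebel--Lizorkin space if and only if \textup{(D1)} and \textup{(D2)} hold.
\item When $\lambda>0$, the product $\pi\colon A_0\oplus A_1\to A_2$ is bounded
 if and only if \textup{(R1)--(R6)} hold.
\item When $\lambda=0$, $\max(s_0,s_1)>0$ and all eight conditions hold,
 $\pi$ is bounded from $A_0\oplus A_1$ into $A_2+L_t$, where
 $t=\max(1,d/\alpha)$.
\end{enumerate}
\end{thm}

Part (1) contains \cite[Cor.~6.12]{J}. Part (2) contains
\cite[Thms.~6.1, 6.3, 6.6 and 6.9]{J} together with their optimality, and (3)
corresponds to the borderline theorems there. The translation is given in
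Section~\ref{sec:cmp}.

Our purpose is to give a simpler proof. It rests on three observations.
\begin{itemize}
\item For normalised factors $u$, $v$ in Triebel--Lizorkin spaces there is one
 function $h\in L_d$ such that the dyadic pieces satisfy
 \[
  |u_j|\lesssim2^{-js_0}\min(h,2^j)^{\alpha_0},\qquad
  |v_j|\lesssim2^{-js_1}\min(h,2^j)^{\alpha_1}.
 \]
 At each point the product is then controlled by the single \emph{number}
 $h(x)$. The resulting sum is geometric, with exponents given by the slack in
 (R2)--(R4); see \eqref{table}. No intermediate spaces have to be chosen, and
 the position of $s_0,s_1$ relative to each other and to $0$ plays no role.
\item The double series $\sum u_iv_j$ has a summable majorant for every
 $\psi$. Existence and $\psi$-independence in \eqref{pi} therefore follow
 from dominated convergence.
\item The necessary conditions can mostly be tested on functions with
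 non-negative Fourier transforms. Cross terms may then be discarded instead
 of estimated.
\end{itemize}

As to earlier work, the splitting of a product into three parts is due to
Peetre \cite{P76} and Triebel \cite{T77}; see also Bony \cite{B}. Sickel and
Triebel \cite{ST} found sharp conditions for $s_0=s_1=s_2$ in the isotropic
case. The proof in \cite{J} combines Yamazaki's two convergence theorems
\cite{Y} with the identity $F^{M,0}_{p,2}=L_p$, the Sobolev and
Jawerth--Franke embeddings and density arguments, and then goes through the
parameter ranges in turn. Para-multiplication and embeddings are also the
basis of the account by Runst and Sickel \cite[Ch.~4]{RS}. More recently,
Behzadan and Holst \cite{BH} treated Sobolev spaces by interpolation. Holst,
Maxwell and Tsogtgerel \cite{HMT} gave self-contained proofs for $1<p,q<\infty$
on bounded domains, with a division into cases according to $\min(s_0,s_1)$.

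The linear model for the first observation is Hedberg's device \cite{H} of
playing a pointwise bound against a uniform one. Its dyadic form is found in
the work of Brezis and Mironescu \cite{BM}. The closest precursor known to us is the proof of
the Sobolev embedding for $F$-spaces by Johnsen and Sickel \cite{JS}. What is
added here is the use of the same majorant for both factors and for all three
parts of the product. The test functions in Section~\ref{sec:nec} are variants
of those in \cite{F,J}.

Sections~\ref{sec:not} and~\ref{sec:prod} contain the tools and the
construction of the product. Necessity is proved in Section~\ref{sec:nec}, and
sufficiency in Sections~\ref{sec:est} and~\ref{sec:suff}.

\section{Notation and preliminaries}\label{sec:not}

The quasi-norm of $L_p(\Rn)$ is written $\nrm\cdot p$, and $d/0=\infty$.
Constants implied by $\lesssim$ may depend on the parameters and on fixed
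auxiliary functions. Sequences are indexed by $j\ge0$, and terms with negative
index are $0$. The \emph{spectrum} of $f$ is $\supp\cF f$.

\subsection{The spaces}
Let $M=(m_1,\dots,m_n)$ with $\min m_\nu=1$, say $m_1=1$, and let
$d=|M|=\sum m_\nu$. Set $t^Mx=(t^{m_1}x_1,\dots,t^{m_n}x_n)$. Let $[x]$ be the
$t>0$ for which $|t^{-M}x|=1$, with $[0]=0$. Then $[t^Mx]=t[x]$ and
$[x+y]\le[x]+[y]$, and $\{[x]\le t\}$ has measure $ct^d$. Distances between
frequencies refer to $[\,\cdot\,]$.

Take a smooth non-increasing $\Psi$ with $\Psi(t)=1$ for $t\le\frac{11}{10}$
and $\Psi(t)=0$ for $t\ge\frac{13}{10}$. Put $\Phi_0(\xi)=\Psi([\xi])$ and
$\Phi_j(\xi)=\Psi(2^{-j}[\xi])-\Psi(2^{1-j}[\xi])$ for $j\ge1$. Then
$\Phi_j\ge0$ and $\sum\Phi_j=1$, and for $j\ge1$
\begin{equation}\label{supp}
 \{\tfrac{13}{20}2^j\le[\xi]\le\tfrac{11}{10}2^j\}\subset\{\Phi_j=1\},\qquad
 \supp\Phi_j\subset\{\tfrac{11}{20}2^j\le[\xi]\le\tfrac{13}{10}2^j\}.
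\end{equation}
With $u_j=\Delta_ju=\cF^{-1}\Phi_j\cF u$, the spaces consist of the $u\in\cS'$
for which
\[
 \nrm u{B^{M,s}_{p,q}}=\bigl\|(2^{js}\nrm{u_j}p)_j\bigr\|_{\ell_q},
 \qquad\text{respectively}\qquad
 \nrm u{F^{M,s}_{p,q}}=\bigl\|\,\nrm{(2^{js}u_j)_j}{\ell_q}\bigr\|_p,
\]
is finite. Here $s\in\R$ and $0<p,q\le\infty$, with $p<\infty$ in the
$F$-case.

\subsection{Maximal functions}
Two results are used without proof. The first is \emph{Nikol'ski\u\i's
inequality}; see \cite[1.4.1]{T83} or \cite{JS}. If $f\in\cS'\cap L_p$ has
spectrum in $\{[\xi]\le c2^j\}$, then
\begin{equation}\label{nik}
 \nrm ft\lesssim2^{j(d/p-d/t)}\nrm fp\qquad(0<p\le t\le\infty).
\end{equation}
The second is the \emph{Fefferman--Stein inequality} \cite{FS} on the line:
the Hardy--Littlewood maximal operator is bounded on $L_p(\R;\ell_q)$ for
$1<p<\infty$ and $1<q\le\infty$. By Fubini's theorem, the composite $\cM$ of
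the maximal operators in the $n$ coordinate directions is then bounded on
$L_p(\Rn;\ell_q)$, and in particular on $L_p(\Rn)$.

For a function $\varphi$ write $\varphi_{(k)}=2^{kd}\varphi(2^{kM}\cdot)$. We
use the weight
\[
 w(x)=\prod_{\nu=1}^n(1+|x_\nu|)^{-2},
\]
for which $w(x+z)\ge w(x)w(z)$ and $w_{(k)}*g\lesssim\cM g$ when $g\ge0$. The
next inequality is a version of one by Marschall \cite{M}.

\begin{lem}\label{lem:M}
Let $\varphi\in\cS$ have compact spectrum, and let $0<r\le1$. If
$f\in L_\infty$ has spectrum in $\{[\xi]\le c2^j\}$ and $k\le j+c$, then
\[
 |\varphi_{(k)}*f|\lesssim2^{(j-k)(d/r-d)}\bigl(w_{(k)}*|f|^r\bigr)^{1/r}.
\]
\end{lem}

\begin{proof}
The function $z\mapsto\varphi_{(k)}(x-z)f(z)$ has spectrum in
$\{[\xi]\le c'2^j\}$. Estimate its $L_1$-norm by its $L_r$-norm using
\eqref{nik}, and insert $|\varphi_{(k)}|^r\lesssim2^{kd(r-1)}w_{(k)}$.
\end{proof}

The lemma applies to $\Delta_kf$, which equals $\varphi_{(k)}*f$ for one
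$\varphi$ when $k=0$ and another when $k\ge1$. It leads to the following form
of Peetre's maximal function \cite{P75}.

\begin{lem}\label{lem:star}
Let $u$ belong to $A=B^{M,s}_{p,q}$ or $A=F^{M,s}_{p,q}$, and let
$0<\rho<\min(1,p,q)$. Put $u_j^*=(w_{(j)}*|u_j|^\rho)^{1/\rho}$ and
$c_j=2^{js}\nrm{u_j}p$. Then
\begin{align}
 \nrm{u_j^*}t&\lesssim c_j\,2^{-j(s-d/p+d/t)}\qquad(p\le t\le\infty),
   \label{star1}\\
 u_j^*(x-z)&\le w(2^{jM}z)^{-1/\rho}\,u_j^*(x),\label{star2}\\
 |u_j|\le\sup_l|\psi_l(D)u_j|&\lesssim u_j^*
   \qquad\text{for each $\psi$ as in \eqref{pi}}.\label{star3}
\end{align}
In the $F$-case, moreover,
$\bigl\|\,\nrm{(2^{js}u_j^*)_j}{\ell_q}\bigr\|_p\lesssim\nrm uA$.
\end{lem}

\begin{proof}
Young's inequality gives $\nrm{u_j^*}t\lesssim\nrm{u_j}t$, so \eqref{star1}
follows from \eqref{nik}. The inequality $w(x+z)\ge w(x)w(z)$ gives
\eqref{star2}. There is an $l_0$ such that $\psi_l(D)u_j=u_j$ for $l>j+l_0$
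and $\psi_l(D)u_j=0$ for $l<j-l_0$. For the remaining $l$ we have
$w_{(l)}\lesssim w_{(j)}$, and Lemma~\ref{lem:M} yields \eqref{star3}. The
last claim is the boundedness of $\cM$ on $L_{p/\rho}(\ell_{q/\rho})$.
\end{proof}

\section{Products of distributions}\label{sec:prod}

In this section and in Sections~\ref{sec:est} and~\ref{sec:suff}, the spaces
$A_0$ and $A_1$ are of the same type, and $\nrm u{A_0}=\nrm v{A_1}=1$. Let
\[
 \tfrac1p=\tfrac1{p_0}+\tfrac1{p_1}=\tfrac\alpha d,\qquad
 \tfrac1q=\tfrac1{q_0}+\tfrac1{q_1},
\]
and form $u_j^*$ and $v_j^*$ with a fixed $\rho<\min(1,p,q)$. The numbers
$c_j=2^{js_0}\nrm{u_j}{p_0}$ and $c_j'=2^{js_1}\nrm{v_j}{p_1}$ are at most
$1$. In the Besov case they form unit vectors of $\ell_{q_0}$ and
$\ell_{q_1}$.

\subsection{The common majorant}
In the $F$-case put
\[
 U=\nrm{(2^{js_0}u_j^*)_j}{\ell_{q_0}},\quad
 V=\nrm{(2^{js_1}v_j^*)_j}{\ell_{q_1}},\quad
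 h=(U^{p_0}+V^{p_1})^{1/d},\quad h_j=\min(h,2^j).
\]
By Lemma~\ref{lem:star}, $\nrm hd\lesssim1$; in particular $0<h<\infty$ almost
everywhere. Clearly $U\le h^{\alpha_0}$ and $V\le h^{\alpha_1}$. Combining
this with \eqref{star1} for $t=\infty$, we get
\begin{equation}\label{env}
 u_j^*\lesssim2^{-js_0}h_j^{\alpha_0},\qquad
 v_j^*\lesssim2^{-js_1}h_j^{\alpha_1}.
\end{equation}
Such bounds are summed as follows. For every number $h>0$ and every
$o\in\,]0,\infty]$,
\begin{equation}\label{geo}
 \bigl\|(2^{-j\varepsilon}\min(h,2^j)^{\beta'})_j\bigr\|_{\ell_o}
 \lesssim h^\beta
 \quad\text{if }\ 0<\beta\le\beta'\le\beta+\varepsilon,\ \ \varepsilon>0.
\end{equation}
This is obvious for $\beta=\beta'$. Otherwise the $j$th term is at most
$h^\beta\min\bigl((2^j/h)^\beta,(h/2^j)^{\beta'-\beta}\bigr)$, which decays
geometrically on both sides of $j=\log_2h$.

\subsection{Existence of the product}
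The three parts of the product are
\[
 \pi_1=\sum_{i\le j-2}u_iv_j,\qquad \pi_2=\sum_jf_j,\qquad
 \pi_3=\sum_{j\le i-2}u_iv_j,
\]
where $f_j=u_{j-1}v_j+u_jv_j+u_jv_{j-1}$. Let $f_j^*$ and $\gamma_j$ be the
same expression formed from $u^*,v^*$ and from $c,c'$, respectively. By
\eqref{supp}, the spectrum of $u_iv_j$ with $i\le j-2$ lies in
$\{\frac9{40}2^j\le[\xi]\le\frac{65}{40}2^j\}$, and that of $f_j$ lies in
$\{[\xi]\le\frac{13}52^j\}$. Hence
\begin{equation}\label{spec}
 \Delta_k(u_iv_j)=0\ \text{ if } i\le j-2,\ |k-j|>2;\qquad
 \Delta_kf_j=0\ \text{ if } k>j+2.
\end{equation}

\begin{prop}\label{prop:ex}
Assume \textup{(D1)} and \textup{(D2)}, and let $t=\max(1,p)$. Then
$\nrm{\sum f_j^*}t\lesssim1$. The series $\pi_1,\pi_2,\pi_3$ converge
absolutely on every test function in $\cS$, and $\pi(u,v)$ exists and equals
$\pi_1+\pi_2+\pi_3$.
\end{prop}

\begin{proof}
Choose $t_a\ge p_a$ with $\frac1{t_0}+\frac1{t_1}=\frac1t$. H\"older's
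inequality and \eqref{star1} give
$\nrm{f_j^*}t\lesssim\gamma_j2^{-j\lambda}$. This is summable if $\lambda>0$.
It is also summable in the Besov case with $\lambda=0$, for then $q\le1$.
There remain the $F$-cases with $\lambda=0$. If $s_0+s_1=0$, then $q\le1\le p$
and $\sum f_j^*\lesssim UV\in L_p$. If $s_0+s_1=\alpha-d>0$, then $t=1$, and
\eqref{env} and \eqref{geo} give
\[
 \sum_jf_j^*\lesssim\sum_j2^{-j(\alpha-d)}h_j^\alpha\lesssim h^d\in L_1.
\]

Now fix $\psi$ and $\chi\in\cS$. The product $\psi_l(D)u\cdot\psi_l(D)v$ is a
finite sum of the terms $g^l_{ij}=\psi_l(D)u_i\cdot\psi_l(D)v_j$. Here
$g^l_{ij}=u_iv_j$ for large $l$, and $|g^l_{ij}|\lesssim u_i^*v_j^*$ by
\eqref{star3}. For $|i-j|\le1$ the numbers $\langle g^l_{ij},\chi\rangle$
therefore have the summable majorant $C\int u_i^*v_j^*|\chi|$. For $i\le j-2$,
\eqref{spec} holds also for $g^l_{ij}$, so
\[
 |\langle g^l_{ij},\chi\rangle|\lesssim
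 \nrm{u_i^*v_j^*}\infty\sum_{|k-j|\le2}\nrm{\Delta_k\chi}1\lesssim2^{-j}.
\]
Indeed, the first factor grows at most exponentially in $j$, and the second
is $O(2^{-Lj})$ for every $L$. The terms with $j\le i-2$ are symmetric. By
dominated convergence the limit in \eqref{pi} is $\sum_{i,j}u_iv_j$, whatever
$\psi$ is.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

Here each $A_a$ may be of either type. Fix a real $\theta\in\cS$ with
$\theta(0)=1$, $\cF\theta\ge0$ and spectrum in $\{[\xi]\le\frac1{20}\}$. For
large $N$ let $K=\{N+1,\dots,2N\}$, and put
\begin{align*}
 \theta_k^\pm(x)&=e^{\pm\mathrm i2^kx_1}\theta(x),&
 \Theta_a^\pm&=\sum_{k\in K}2^{-ks_a}\theta_k^\pm,\\
 \omega_k^\pm(x)&=e^{\pm\mathrm i2^kx_1}\theta(2^{kM}x),&
 \Omega_a^\pm&=\sum_{k\in K}2^{-k\sigma_a}\omega_k^\pm .
\end{align*}
We say that $f$ \emph{has frequency $k$} if its spectrum lies in
$\{\Phi_k=1\}$. Then $\Delta_kf=f$, the other pieces of $f$ vanish, and
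$\nrm f{A_a}=2^{ks_a}\nrm f{p_a}$. For $k\ge1$ it suffices, by \eqref{supp},
that the spectrum is within distance $2^k/10$ of $(\pm2^k,0,\dots,0)$. Thus
$\theta_k^\pm$, $\omega_k^\pm$, $\theta\theta_k^+$ and $\theta\omega_k^+$ have
frequency $k$, while $(\omega_k^+)^2$ has frequency $k+1$. The functions
$\theta$ and $\theta^2$ have frequency $0$.

\begin{lem}\label{lem:test}
$\nrm{\Theta_a^\pm}{A_a}\lesssim N^{1/q_a}$ and
$\nrm{\Omega_a^\pm}{A_a}\lesssim N^{1/\tau_a}$.
\end{lem}

\begin{proof}
Since $\Delta_k$ selects the $k$th term, only the $F$-norm of $\Omega_a^\pm$
needs an argument. It equals $\nrm G{p_a}$ for
$G(x)=\nrm{(2^{k\alpha_a}\theta(2^{kM}x))_k}{\ell_{q_a}(K)}$. Take
$L>\alpha_a$. From $|\theta(x)|\lesssim\min(1,[x]^{-L})$ we get
\[
 G(x)\lesssim\min\bigl(2^{2N\alpha_a},\ [x]^{-\alpha_a},\
 2^{N\alpha_a}(2^N[x])^{-L}\bigr).
\]
Use these three bounds for $[x]\le2^{-2N}$, for $2^{-2N}<[x]\le2^{-N}$ and for
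$[x]>2^{-N}$, respectively. This gives $\int G^{p_a}\lesssim1+N+1$.
\end{proof}

\begin{thm}\label{thm:nec}
Suppose $\nrm{fg}{A_2}\lesssim\nrm f{A_0}\nrm g{A_1}$ for all $f,g\in\cS$ with
compact spectra. Then \textup{(D1), (D2)} and \textup{(R1)--(R6)} hold.
\end{thm}

\begin{proof}
By symmetry we may take $(a,b)=(0,1)$. The choice $f=g=\theta(2^{-NM}\cdot)$
gives $2^{N\alpha_2}\lesssim2^{N\alpha}$, hence (R1).

Let $o=q_2$ if $A_2$ is a Besov space, and $o=\infty$ otherwise. By
\eqref{nik},
\begin{equation}\label{zero}
 \bigl\|(2^{k\sigma_2}\Delta_k(fg)(0))_k\bigr\|_{\ell_o}\lesssim\nrm{fg}{A_2}.
\end{equation}
In the table below, $fg$ is a sum of terms with non-negative Fourier
transforms. Since $\Phi_k\ge0$, omitting terms can only decrease
$\Delta_k(fg)(0)$. Norms over $K$ are taken with respect to $k$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{cc|l|c}
 f&g&\text{resulting inequality}&\\ \hline
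 \Theta_0^+&\Theta_1^-&
 \nrm{2^{-k(s_0+s_1)}}{\ell_1(K)}\lesssim N^{1/q_0+1/q_1}&\text{(D1)}\\
 \Omega_0^+&\Omega_1^-&
 \nrm{2^{-k(\sigma_0+\sigma_1+d)}}{\ell_1(K)}\lesssim N^{1/\tau_0+1/\tau_1}
   &\text{(D2)}\\
 \theta&\Theta_1^+&
 \nrm{2^{k(s_2-s_1)}}{\ell_{q_2}(K)}\lesssim N^{1/q_1}&\text{(R2)}\\
 \theta&\Omega_1^+&
 \nrm{2^{k(\sigma_2-\sigma_1)}}{\ell_o(K)}\lesssim N^{1/\tau_1}&\text{(R3)}\\
 \Omega_0^+&\Omega_1^+&
 \nrm{2^{k(\sigma_2-\sigma_0-\sigma_1)}}{\ell_o(K)}
   \lesssim N^{1/\tau_0+1/\tau_1}&\text{(R4)}\\
 \Omega_0^+&\omega_{3N}^+&
 N2^{3N\sigma_2}\lesssim N^{1/\tau_0}2^{3N\sigma_1}\quad(\text{if }\sigma_0=0)
   &\text{(R5)}
\end{array}
\]
The right-hand sides come from Lemma~\ref{lem:test}. In lines 1 and 2, keep
only $\Delta_0$ in \eqref{zero}, and only the terms
$\theta_k^+\theta_k^-=\theta^2$, respectively
$\omega_k^+\omega_k^-=\theta^2(2^{kM}\cdot)$. For the latter,
\[
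 2^{kd}\Delta_0(\omega_k^+\omega_k^-)(0)\longrightarrow
 \cF^{-1}\Phi_0(0)\int\theta^2>0\qquad(k\to\infty).
\]
In line 3 the left-hand side is $\nrm{fg}{A_2}/\nrm{\theta^2}{p_2}$. Lines 4
and 5 follow from \eqref{zero} and
$\Delta_k(\theta\omega_k^+)(0)=\Delta_{k+1}((\omega_k^+)^2)(0)=1$. In line 6
the product has frequency $3N$ and the value $N$ at $0$.

If $\nrm{2^{k\varepsilon}}{\ell_r(K)}\lesssim N^c$ for all large $N$, then
$\varepsilon\le0$, and $1/r\le c$ when $\varepsilon=0$. So each line implies
the condition next to it.

Under the hypotheses of (R6) we have $\alpha_2=\alpha_1-\sigma_0$. With
$z_k=(kR,0,\dots,0)$ take
\[
 f(x)=\sum_{k\in K}2^{-k\sigma_0}\omega_k^+(x-z_k),\qquad
 g(x)=e^{\mathrm i2^{3N}x_1}\sum_{k\in K}2^{k\alpha_1}\theta(2^{kM}(x-z_k)).
\]
Then $\nrm f{A_0}=N^{1/q_0}\nrm\theta{p_0}$, and both $g$ and $fg$ have
frequency $3N$. As $s_2=s_1$, it follows that
$\nrm{fg}{p_2}\lesssim N^{1/q_0}\nrm g{p_1}$. When $R\to\infty$ the bumps
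separate, so
\[
 \nrm g{p_1}\to N^{1/p_1}\nrm\theta{p_1},\qquad
 \nrm{fg}{p_2}\to N^{1/p_2}\nrm{\theta^2}{p_2}.
\]
Hence $d/q_0\ge\alpha_2-\alpha_1=|\sigma_0|$.
\end{proof}

For $f$ and $g$ with compact spectra, \eqref{pi} gives $\pi(f,g)=fg$. This
proves the necessity in Theorem~\ref{main}.

\section{Estimates of the para-products}\label{sec:est}

We return to the setting of Section~\ref{sec:prod} and assume (D1) and (D2).
Since $\pi_3$ arises from $\pi_1$ by interchanging the factors, only $\pi_1$
and $\pi_2$ need to be treated.

\begin{lem}\label{lem:para}
Let $P_j=v_j^*\sum_{i\le j}u_i^*$. Then
\begin{equation}\label{para}
 |\Delta_k\pi_1|\lesssim\sum_{|j-k|\le2}P_j,\qquad
 |\Delta_k\pi_2|\le\sum_{j\ge k-2}|\Delta_kf_j|.
\end{equation}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:ex}, $\Delta_k$ may be applied termwise, and
\eqref{spec} restricts the indices as stated. For $i\le j\le k+2$,
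\eqref{star2} and \eqref{star3} give
\[
 |\Delta_k(u_iv_j)(x)|\lesssim u_i^*(x)v_j^*(x)
 \int|\varphi_{(k)}(z)|\,w(2^{(k+2)M}z)^{-2/\rho}\,dz,
\]
and the integral is bounded in $k$.
\end{proof}

In two limiting situations the factor $\sum u_i^*$ has to be estimated as a
whole. The bounds needed are special cases of the embeddings of Jawerth
\cite{Ja} and Franke \cite{F}; see \cite{FJS} for the anisotropic versions and
\cite{V} for an elementary approach. They have short direct proofs.

\begin{lem}\label{lem:low}
\textup{(i)} If $\sigma_0=0$ and $\tau_0\le1$, then
$\nrm{\sum u_i^*}\infty\lesssim1$.

\textup{(ii)} If $A_0$ is a Besov space, $s_0>0>\sigma_0$ and
$q_0\le t:=d/|\sigma_0|$, then $\nrm{\sum u_i^*}t\lesssim1$.
\end{lem}

\begin{proof}
(i) In the Besov case, $\sum\nrm{u_i^*}\infty\lesssim\sum c_i\le1$. In the
$F$-case consider the disjoint shells $E_i=\{2^{-i-1}<[z]\le2^{-i}\}$, of
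measure $c2^{-id}$. For $z\in E_i$, \eqref{star2} gives
$u_i^*(x)\lesssim u_i^*(x-z)\le2^{-id/p_0}U(x-z)$. Averaging over $E_i$ and
using $p_0\le1$, we get
\[
 \Bigl(\sum_iu_i^*(x)\Bigr)^{p_0}\le\sum_iu_i^*(x)^{p_0}\lesssim
 \sum_i\int_{E_i}U(x-z)^{p_0}\,dz\lesssim1.
\]

(ii) Here $p_0<t$ and $c\in\ell_t$, and \eqref{star1} reads
$\nrm{u_i^*}r\lesssim c_i2^{i(d/t-d/r)}$ for $r\ge p_0$. If $t\le1$, take
$r=t$ and sum the $t$th powers. If $t>1$, choose $r_1$ with
$\max(1,p_0)<r_1<t$, and define $r_2>t$ by $\frac1{r_1}+\frac{t-1}{r_2}=1$.
Let $S_j=\sum_{i\le j}u_i^*$ and $\varepsilon=\frac dt-\frac d{r_2}>0$. Then
$\nrm{S_j}{r_2}\lesssim2^{j\varepsilon}\tilde c_j$, where
$\tilde c_j=\sum_{i\le j}c_i2^{-(j-i)\varepsilon}$ is in $\ell_t$. Since
$S_j^t-S_{j-1}^t\le t\,u_j^*S_j^{t-1}$,
\[
 \Nrm{\sum_iu_i^*}t^t\le t\sum_j\nrm{u_j^*}{r_1}\nrm{S_j}{r_2}^{t-1}
 \lesssim\sum_jc_j\tilde c_j^{\,t-1}\lesssim1.\qedhere
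\]
\end{proof}

\section{Sufficient conditions}\label{sec:suff}

Part (1) of Theorem~\ref{main} now follows. By Proposition~\ref{prop:ex},
$\pi_2$ is bounded in $L_t$ with $t\ge1$, so
$\nrm{\Delta_k\pi_2}\infty\lesssim2^{kd}$. By \eqref{star1},
$\nrm{P_j}\infty$ grows at most exponentially. Hence $\pi$ is bounded into
$B^{M,-L}_{\infty,\infty}$ for large $L$.

For (2) and (3) assume also (R1)--(R6) and $\max(s_0,s_1)>0$, which is
automatic when $\lambda>0$. In view of Proposition~\ref{prop:ex} it suffices
to show that
\[
 \nrm{\pi_1}{A_2}\lesssim1,\qquad\text{and that}\qquad
 \nrm{\pi_2}{A_2}\lesssim1\ \text{ if }\lambda>0.
\]
The slack in the conditions is measured by
\begin{align*}
 \delta&=s_1-s_2\ge0,& \nu&=s_0+s_1-s_2=s_0+\delta\ge\max(s_0,s_1)>0,\\
 \kappa&=\sigma_1-\sigma_2\ge0,&
 \mu&=\sigma_0+\sigma_1-\sigma_2=\sigma_0+\kappa\ge0.
\end{align*}
Note that $\kappa-\delta=\alpha_2-\alpha_1$ and $\nu-\mu=\alpha-\alpha_2$.

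\subsection{The $FFF$ cases}
\emph{Estimate of $\pi_1$.} Since $(h^{\alpha_2})^{p_2}=h^d$ is integrable, it
is enough by \eqref{para} to prove the pointwise inequality
\begin{equation}\label{goal}
 \nrm{(2^{js_2}P_j)_j}{\ell_{q_2}}\lesssim h^{\alpha_2}.
\end{equation}
Fix a point at which $h<\infty$. According to \eqref{env},
\[
 2^{js_2}P_j\lesssim h^{\alpha_2}\sum_{i\le j}T_{ij},\qquad
 T_{ij}=2^{-is_0-j\delta}\,h_i^{\alpha_0}h_j^{\alpha_1}h^{-\alpha_2}.
\]
Let $y=\log_2\max(h,1)$. For $h\ge1$, insertion of $h_i=2^{\min(i,y)}$ gives
\begin{equation}\label{table}
 -\log_2T_{ij}=\begin{cases}
 \mu i+\kappa(j-i)+\alpha_2(y-j),& i\le j\le y,\\
 \mu i+\kappa(y-i)+\delta(j-y),& i\le y\le j,\\
 \mu y+\nu(i-y)+\delta(j-i),& y\le i\le j.
 \end{cases}
\end{equation}
For $h<1$ the same holds with $\ge$, because $T_{ij}$ is then
$h^{\alpha-\alpha_2}\le1$ times its value at $h=1$. All coefficients in
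\eqref{table} are non-negative, and $\alpha_2$ and $\nu$ are positive.

Suppose that $\mu+\kappa>0$. Then in each line the sum over $i$ is a geometric
series, and with $\varepsilon=\frac12\min(\alpha_2,\nu,\delta)$ we obtain
\[
 \sum_{i\le j}T_{ij}\lesssim2^{-\varepsilon|j-y|}.
\]
If $\delta>0$, this proves \eqref{goal} for every $q_2$. If $\delta=0$, let
$j\to\infty$. As $h_j=h$ eventually, we find
\[
 \sum_iu_i^*\lesssim\sum_i2^{-is_0}h_i^{\alpha_0}\lesssim h^{\alpha_2-\alpha_1}.
\]
Because $q_2\ge q_1$ by (R2), the left-hand side of \eqref{goal} is then
$\lesssim h^{\alpha_2-\alpha_1}V\le h^{\alpha_2}$.

Suppose that $\mu=\kappa=0$. Then $\sigma_0=0$, $\sigma_2=\sigma_1$ and
$\alpha_1=\alpha_2+\delta$. By (R5) and Lemma~\ref{lem:low}(i),
$P_j\lesssim v_j^*$. If $\delta=0$, then \eqref{goal} follows from
$q_2\ge q_1$ and $V\le h^{\alpha_1}$. If $\delta>0$, it follows from
$2^{js_2}v_j^*\lesssim2^{-j\delta}h_j^{\alpha_1}$ and \eqref{geo}.

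\smallskip
\emph{Estimate of $\pi_2$.} Since $\lambda>0$, there is an $r\in\,]0,1]$ with
$\alpha<d/r<d+s_0+s_1$. Put $\beta=\alpha r<d$ and
$H=(\cM h^\beta)^{1/\beta}$. Then $\nrm Hd\lesssim1$, as $\cM$ is bounded on
$L_{d/\beta}$. H\"older's inequality gives
$w_{(k)}*h^\beta\lesssim2^{k\beta}$, so
$w_{(k)}*h^\beta\lesssim\min(H,2^k)^\beta$. Insert
$|f_j|\lesssim2^{-j(s_0+s_1)}h^\alpha$ in Lemma~\ref{lem:M}. By \eqref{para},
\[
 2^{ks_2}|\Delta_k\pi_2|\lesssim
 2^{ks_2}\sum_{j\ge k-2}2^{(j-k)(d/r-d)-j(s_0+s_1)}\min(H,2^k)^\alpha
 \lesssim2^{-k\nu}\min(H,2^k)^\alpha .
\]
Here $\alpha_2\le\alpha\le\alpha_2+\nu$, so by \eqref{geo} the
$\ell_{q_2}$-norm of this sequence is $\lesssim H^{\alpha_2}$. Finally
$\nrm{H^{\alpha_2}}{p_2}\lesssim1$, which completes the $FFF$ cases.

\subsection{The $BBB$ cases}
We use that $\nrm\cdot r^\rho$ is subadditive for $r\ge p$. We also use that
convolution with $(2^{-\varepsilon|j|})_{j\in\mathbb Z}$, $\varepsilon>0$, is
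bounded on $\ell_{o/\rho}$ for $o\ge q$.

\smallskip
\emph{Estimate of $\pi_1$.} By \eqref{para} it must be shown that
$(2^{js_2}\nrm{P_j}{p_2})_j$ is bounded in $\ell_{q_2}$. Put
\[
 \beta=(\alpha_2-\alpha_1)_+,\qquad \eta=\kappa-\beta=\min(\kappa,\delta).
\]
Then $0\le\beta\le\alpha_0$ by (R1), and $0\le\alpha_2-\beta\le\alpha_1$. So
\eqref{star1} applies to $u_i^*$ in $L_{d/\beta}$ and to $v_j^*$ in
$L_{d/(\alpha_2-\beta)}$. Since $\sigma_0+\beta=\mu-\eta$, H\"older's
inequality gives $2^{js_2}\nrm{P_j}{p_2}\lesssim c_j'e_j$, where
\[
 e_j:=2^{-j\eta}\Nrm{\sum_{i\le j}u_i^*}{d/\beta}\lesssim
 \Bigl(\sum_{i\le j}\bigl(c_i2^{-\mu i-\eta(j-i)}\bigr)^\rho\Bigr)^{1/\rho}.
\]
If $\eta>0$ and $\mu>0$, then $e_j$ decays geometrically. If $\eta>0=\mu$,
then $e\in\ell_{q_0}$, so $c'e\in\ell_q\subset\ell_{q_2}$ by (R4).

If $\eta=0$, then $q_2\ge q_1$ by (R2) or (R3), and it suffices that $e$ is
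bounded. This is clear for $\mu>0$. For $\mu=0$ we have $\sigma_0=-\beta$.
When $\beta=0$, also $\kappa=0$, and (R5) allows the use of
Lemma~\ref{lem:low}(i). When $\beta>0$, we have $\delta=0$ and $s_0=\nu>0$,
and (R6) allows the use of Lemma~\ref{lem:low}(ii).

\smallskip
\emph{Estimate of $\pi_2$.} H\"older's inequality gives
$\nrm{f_j}p\lesssim\gamma_j2^{-j(s_0+s_1)}$, with $\gamma\in\ell_q$.
Lemma~\ref{lem:M} with $r=\min(1,p)$ and Young's inequality give
$\nrm{\Delta_kf_j}p\lesssim2^{(j-k)(\alpha-d)_+}\nrm{f_j}p$ for $j\ge k-2$.
Passing from $L_p$ to $L_{p_2}$ by \eqref{nik}, we get
\[
 2^{ks_2}\nrm{\Delta_k\pi_2}{p_2}\lesssim2^{-\mu k}
 \Bigl(\sum_{j\ge k-2}\bigl(\gamma_j2^{-\lambda(j-k)}\bigr)^\rho\Bigr)^{1/\rho}.
\]
As $\lambda>0$, the last factor is in $\ell_q$. So the sequence is in
$\ell_{q_2}$: trivially if $\mu>0$, and by (R4) if $\mu=0$. The proof of
Theorem~\ref{main} is complete.\qed

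\subsection{Comparison with Johnsen's formulation}\label{sec:cmp}
Theorem~\ref{thm:nec} contains \cite[Thm.~4.2]{J}, including the mixed cases.
The conditions numbered (1),\,\dots,\,(7) there, with their primed
supplements, are in turn (D2), (D1), (R2), (R1), (R3), (R4) and (R5).

In \cite[Sect.~6]{J} it is assumed that $s_0\ge s_1$, and the extreme
integral-exponent $p_1^*$ is the one for which
$s_1-d/p_1^*=\min(\sigma_0,\sigma_1,\sigma_0+\sigma_1)$. The intersections in
Theorems~6.1, 6.3, 6.6 and 6.9 there thus run over spaces that satisfy (R1)
and (R2), with strict inequality in (R3) and (R4). The lists of endpoint cases
spell out when equality is allowed. They require $A_a\hookrightarrow L_\infty$
where (R5) has $\tau_a\le1$. For $\sigma_a=0$ the former implies the latter, by
Lemma~\ref{lem:test} and $\Omega_a^+(0)=N$. They also require
$q_a<d/|\sigma_a|$ in the situation of (R6), with equality allowed if
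$M=(1,\dots,1)$ or $d/|\sigma_a|\le2$. So Theorem~\ref{main}(2) contains these
four theorems.

Part (3) yields the borderline Theorems~6.4, 6.5, 6.10 and 6.11 of \cite{J}
when one inserts the same embeddings of $L_t$ as are used there. In
Theorems~6.5 and 6.11 we read the endpoint statement for $s_0>d/p_0$ with
$p_1\ge1$. This is implicit in their proofs, which pass through $L_1$, and
nothing is asserted here about that endpoint for $p_1<1$.

Three points go beyond \cite{J}. The weight $M$ enters the conditions only
through $d$. Part (1) does not require $\max(s_0,s_1)>0$. And (R6) is
necessary, which answers the question in \cite[Rem.~6.7]{J}. The first point
was to be expected from \cite{FJS}, and the isotropic case $s_0=s_1=s_2$ of the
third is due to Sickel and Triebel \cite{ST}. In view of these works and
\cite[Ch.~4]{RS}, no priority is claimed for the three additions.

\begin{thebibliography}{HMT23}

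\bibitem[BH21]{BH} A.~Behzadan and M.~Holst, \emph{Multiplication in Sobolev
spaces, revisited}, Ark. Mat. \textbf{59} (2021), 275--306.

\bibitem[Bon81]{B} J.-M. Bony, \emph{Calcul symbolique et propagation des
singularit\'es pour les \'equations aux d\'eriv\'ees partielles non
lin\'eaires}, Ann. Sci. \'Ec. Norm. Sup. \textbf{14} (1981), 209--246.

\bibitem[BM01]{BM} H.~Brezis and P.~Mironescu, \emph{Gagliardo--Nirenberg,
composition and products in fractional Sobolev spaces}, J. Evol. Equ.
\textbf{1} (2001), 387--404.

\bibitem[FJS00]{FJS} W.~Farkas, J.~Johnsen and W.~Sickel, \emph{Traces of
anisotropic Besov--Lizorkin--Triebel spaces---a complete treatment of the
borderline cases}, Math. Bohem. \textbf{125} (2000), 1--37; arXiv:1703.06720.

\bibitem[FS71]{FS} C.~Fefferman and E.~M. Stein, \emph{Some maximal
inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem[Fra86]{F} J.~Franke, \emph{On the spaces $F^s_{pq}$ of
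Triebel--Lizorkin type: pointwise multipliers and spaces on domains}, Math.
Nachr. \textbf{125} (1986), 29--68.

\bibitem[Hed72]{H} L.~I. Hedberg, \emph{On certain convolution inequalities},
Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem[HMT23]{HMT} M.~Holst, D.~Maxwell and G.~Tsogtgerel, \emph{A scaling
approach to elliptic theory for geometrically-natural differential operators
with Sobolev-type coefficients}, arXiv:2306.15842.

\bibitem[Jaw77]{Ja} B.~Jawerth, \emph{Some observations on Besov and
Lizorkin--Triebel spaces}, Math. Scand. \textbf{40} (1977), 94--104.

\bibitem[Joh95]{J} J.~Johnsen, \emph{Pointwise multiplication of Besov and
Triebel--Lizorkin spaces}, Math. Nachr. \textbf{175} (1995), 85--133;
arXiv:1709.02698.

\bibitem[JS07]{JS} J.~Johnsen and W.~Sickel, \emph{A direct proof of Sobolev
embeddings for quasi-homogeneous Lizorkin--Triebel spaces with mixed norms},
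J. Funct. Spaces Appl. \textbf{5} (2007), 183--198; arXiv:1702.00972.

\bibitem[Mar96]{M} J.~Marschall, \emph{Nonregular pseudo-differential
operators}, Z. Anal. Anwend. \textbf{15} (1996), 109--148.

\bibitem[Pee75]{P75} J.~Peetre, \emph{On spaces of Triebel--Lizorkin type},
Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem[Pee76]{P76} J.~Peetre, \emph{New thoughts on Besov spaces}, Duke
Univ. Math. Series, Durham, 1976.

\bibitem[RS96]{RS} T.~Runst and W.~Sickel, \emph{Sobolev spaces of fractional
order, Nemytskij operators, and nonlinear partial differential equations},
de Gruyter, Berlin, 1996.

\bibitem[ST95]{ST} W.~Sickel and H.~Triebel, \emph{H\"older inequalities and
sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type},
Z. Anal. Anwend. \textbf{14} (1995), 105--140.

\bibitem[Tri77]{T77} H.~Triebel, \emph{Multiplication properties of the spaces
$B^s_{p,q}$ and $F^s_{p,q}$}, Ann. Mat. Pura Appl. \textbf{113} (1977), 33--42.

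\bibitem[Tri83]{T83} H.~Triebel, \emph{Theory of function spaces},
Birkh\"auser, Basel, 1983.

\bibitem[Vyb08]{V} J.~Vyb\'\i ral, \emph{A new proof of the Jawerth--Franke
embedding}, Rev. Mat. Complut. \textbf{21} (2008), 75--82.

\bibitem[Yam86]{Y} M.~Yamazaki, \emph{A quasi-homogeneous version of
paradifferential operators, I. Boundedness on spaces of Besov type}, J. Fac.
Sci. Univ. Tokyo Sect. IA Math. \textbf{33} (1986), 131--174.

\end{thebibliography}
\end{document}
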